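\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\choice}{\operatorname{choice}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Parameter synthesis for Markov decision processes\\ is NP-complete with a single parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a parametric Markov decision process, the transition probabilities are polynomials in some unknown parameters, and one asks for parameter values under which the probability of reaching a target meets a threshold. For a fixed number of parameters this problem is known to be in NP, and its complexity has been open since 2019. We show that it is NP-complete with a single parameter, for both quantifications over policies and all four comparison relations. We also give a fully polynomial-time approximation scheme for every fixed number of parameters. This scheme adapts the reduced families of comparison polynomials recently introduced to bound Blackwell thresholds. When the parameter is the discount factor, we show that deciding whether an action is ever optimal is NP-complete, and we determine, up to a factor $O(n^2)$, how often the optimal policy of a process with $n$ states and two actions per state can change.
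\end{abstract}

\section{Introduction.}
This paper is about Markov decision processes (MDPs) whose transition probabilities depend on a few unknown quantities, such as a failure rate or the bias of a coin. The same quantity may govern many transitions. In a \emph{parametric MDP} (pMDP) this is modeled by labeling the transitions with polynomials. The basic \emph{parameter synthesis} problem asks for parameter values such that some policy, or every policy, reaches a target with a probability above or below a given threshold. Once the parameters are fixed, linear programming answers the question. The difficulty is that the optimal policy moves with the parameters.

Several cases of this problem are understood. With an unbounded number of parameters it is complete for the existential theory of the reals (ETR) \cite{WJPK19,JKPW21}. With a fixed number of parameters and no decisions, that is, for parametric Markov chains, it is solvable in polynomial time \cite{BHH20}. For pMDPs with a fixed number of parameters, \cite{WJPK19,JKPW21} prove membership in NP, without a matching lower bound. The survey \cite{JJK22} records this case as open, and we know of no later progress on it. The known reductions spend at least one parameter on each variable of the input formula, so they do not apply.

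The oldest parameter of an MDP is its discount factor. It is classical that $(0,1)$ splits into finitely many intervals with a common optimal policy \cite{Sma66,HDK85,FH26}. Allamigeon, Gaubert, Grand-Cl\'ement and Katz \cite{AGGK26} recently bounded the last endpoint of this partition, the Blackwell threshold. They compare a policy only with the policies that differ from it at one state, turn these comparisons into a \emph{reduced family} of polynomials, control degrees and heights by the matrix forest theorem, and apply root separation. We use this idea for our approximation scheme and for our upper bounds in the discounted setting. Applied to an arbitrary pMDP, it bounds how small the transition probabilities need to be at a nearly optimal parameter value. For hardness, we build a pMDP in which the optimal policy encodes the binary digits of the parameter.

Our \textbf{main contributions} are as follows.
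\begin{enumerate}
\item \textbf{NP-completeness with one parameter.} All variants of parameter synthesis are NP-complete for every fixed number $d\ge1$ of parameters (Theorem~\ref{th:hard}). Hardness holds for acyclic instances in which each run tosses the unknown coin at most twice. As a consequence, optimizing a memoryless policy under partial observation is NP-complete even if only two states are indistinguishable (Corollary~\ref{cor:pomdp}).
\item \textbf{An approximation scheme.} For fixed $d$, the extremal reachability probabilities can be approximated within $\epsilon$ in time polynomial in the input size and $1/\epsilon$ (Theorem~\ref{th:fptas}). Cycles and vanishing probabilities are allowed. A polynomial dependence on $\log(1/\epsilon)$ would imply $\mathrm P=\mathrm{NP}$.
\item \textbf{The discount factor as a parameter.} Deciding whether an action is optimal for some discount factor is NP-complete, even with costs in $\{-1,0,1\}$ and probabilities in $\{0,\frac12,1\}$ (Theorem~\ref{th:discount}). With $n$ states and two actions per state, the largest number of changes of optimal policy lies between $2^{n-8}-1$ and $n^22^n$ (Theorem~\ref{th:count}).
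\end{enumerate}

\textbf{Outline.} Section~\ref{sec:prelim} defines the problem and Section~\ref{sec:reduced} constructs reduced families for pMDPs. Hardness is proved in Section~\ref{sec:hard} and the approximation scheme in Section~\ref{sec:approx}. Section~\ref{sec:discount} treats the discount factor, and Section~\ref{sec:discussion} relates our arguments to earlier ones. The appendix contains the proof for deterministic instances.

\section{Preliminaries.}\label{sec:prelim}
\subsection{Parametric Markov decision processes.}
A pMDP has states $[n]=\{1,\dots,n\}$, an initial state $s$, a set $T$ of absorbing target states, and finitely many actions. Each action $a$ belongs to one state $i(a)$ and carries \emph{labels} $P_{aj}\in\Q[x_1,\dots,x_d]$ for $j\in[n]$. Every state has at least one action.

\begin{definition}[Valuations]
A point $x\in\R^d$ is \emph{well-defined} if $(P_{aj}(x))_{j\in[n]}$ is a probability vector for every action $a$. Its \emph{support} is the set of pairs $(a,j)$ with $P_{aj}(x)>0$. It is \emph{graph-preserving} if, in addition, every label that is not the zero polynomial is positive at $x$.
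\end{definition}

We write $X$ for either the set of well-defined valuations or the set of graph-preserving ones. All our results hold for both choices.

A \emph{policy} $\sigma$ selects one action at each state, and $P^\sigma$ denotes its transition matrix. Let $v_i^\sigma(x)$ be the probability of reaching $T$ from $i$, and set
\[
V^{\min}(x)=\min_\sigma v^\sigma_s(x),\qquad V^{\max}(x)=\max_\sigma v^\sigma_s(x).
\]
For a fixed well-defined $x$, memory and randomization do not change these quantities. Moreover, some policy is \emph{optimal}, meaning that it attains the minimum (respectively, the maximum) from all states at once. For rational data the values are computable in polynomial time \cite{Put94,BK08}.

\begin{definition}[Parameter synthesis]
Let $\mathsf Q\in\{\exists,\forall\}$ and ${\bowtie}\in\{<,\le,\ge,>\}$. The problem $\textsc{Reach}(\mathsf Q,\bowtie)$ is to decide, for a given pMDP, whether
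\[
\exists x\in X\ \ \mathsf Q\,\sigma:\quad v_s^\sigma(x)\bowtie \tfrac12 .
\]
\end{definition}

\begin{assumption}\label{ass}
The number $d$ of parameters is fixed. Polynomials are encoded densely, with rational coefficients in binary. We denote by $D$ the largest degree of a label and by $M$ a common denominator of the coefficients. We denote by $H\ge M$ a bound, valid for each action $a$, on the sum of the absolute values of all coefficients of $MP_{a1},\dots,MP_{an}$.
\end{assumption}

Thus $D$, $\log M$ and $\log H$ can be taken polynomial in the input size.

\subsection{Two algebraic tools.}
The \emph{height} of an integer polynomial is the largest absolute value of a coefficient.

\begin{lemma}[Cauchy]\label{lem:cauchy}
A positive root of a nonzero univariate integer polynomial of height $h$ is at least $1/(2h)$.
\end{lemma}

\begin{theorem}[{\cite[Chapters 11 and 13]{BPR06}}]\label{th:sample}
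For every fixed $k$, there is a polynomial-time algorithm that takes finitely many densely encoded polynomials in $\Q[x_1,\dots,x_k]$ and lists all the sign vectors that they take on $\R^k$, with one point realizing each. Every coordinate of such a point is given as a root of a nonzero integer polynomial, with an isolating interval.
\end{theorem}

\section{Reduced families for parametric MDPs.}\label{sec:reduced}
In this section we carry the reduced families of \cite{AGGK26} over from the discount factor to arbitrary parameters.

\subsection{Forest expansions.}
Fix a policy $\sigma$ and a support. Let $R$ be the set of states outside $T$ from which $T$ can be reached under $\sigma$ with this support. A \emph{forest} is a map $f:R\to[n]$ whose iterates leave $R$ from every starting state. Its weight is the polynomial $\prod_{i\in R}P^\sigma_{if(i)}$. Let $F$ be the total weight of all forests. For $i\in R$, let $F_i$ be the total weight of those in which the iterates of $i$ leave $R$ through a state of $T$. Put $F_i=F$ for $i\in T$, and $F_i=0$ for $i\notin R\cup T$.

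The matrix forest theorem, in the form of \cite[Chapter 6, Lemma 3.3]{FW12}, states that for every well-defined $x$ with the given support,
\begin{equation}\label{eq:forest}
F(x)>0\qquad\text{and}\qquad v_i^\sigma(x)=F_i(x)/F(x)\quad(i\in[n]).
\end{equation}
The next consequence is well known; see \cite{FW12,Sol03,Cha12}.

\begin{lemma}\label{lem:stable}
Let $\lambda\ge1$, and let two MDPs with the same states, actions and target have transition probabilities satisfying $\lambda^{-1}P_{aj}\le P'_{aj}\le\lambda P_{aj}$ for all $a,j$. Then their minimal reachability probabilities are within a factor $\lambda^{2n}$ of each other, and so are their maximal ones.
\end{lemma}
\begin{proof}
The supports agree, and the weight of each forest changes by a factor of at most $\lambda^n$. Apply \eqref{eq:forest} to every policy.
\end{proof}

\subsection{Comparison polynomials.}
Replacing the action of $\sigma$ at the state $i(a)$ by $a$ gives a policy \emph{adjacent} to $\sigma$. We attach to this switch the \emph{comparison polynomial}
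\[
\Delta_{\sigma,a}=\sum_{j\in[n]}P_{aj}F_j-F_{i(a)}\qquad(i(a)\notin T).
\]
By \eqref{eq:forest}, on the given support it has the sign of $\sum_jP_{aj}v^\sigma_j-v^\sigma_{i(a)}$, the analogue of Veinott's comparison \cite{Vei69}. These polynomials form the \emph{reduced family}. The whole family is exponentially large, but each policy involves only one polynomial per action.

\begin{proposition}\label{prop:reduced}
\begin{enumerate}
\item[(a)] After multiplication by $M^{|R|+1}$, the polynomials $F$, $F_i$ and $\Delta_{\sigma,a}$ have integer coefficients, degree at most $(n+1)D$, and height at most $2H^{n+1}$.
\item[(b)] Let $\sigma$ be optimal at a well-defined valuation $x_0$, and let $x$ be well-defined with the same support. For minimization, $\sigma$ is optimal at $x$ if and only if $\Delta_{\sigma,a}(x)\ge0$ for all $a$. For maximization, the same holds with the inequalities reversed.
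\end{enumerate}
\end{proposition}
\begin{proof}
(a) Distinct forests give distinct terms in the expansion of $\prod_{i\in R}\sum_j MP^\sigma_{ij}$. Hence $M^{|R|}F$ and $M^{|R|}F_i$ are integer polynomials of degree at most $nD$, and the absolute values of the coefficients of each sum to at most $H^n$. The bounds follow, using $M\le H$.

(b) The inequalities are necessary by the Bellman equations. Conversely, assume that they hold at $x$, and let $\tau$ be any policy.

For maximization, $v^\sigma$ is nonnegative, equals $1$ on $T$, and satisfies $v^\sigma\ge P^\tau v^\sigma$. Iterating shows that $v_i^\sigma$ is at least the probability under $\tau$ of reaching $T$ from $i$ within $t$ steps, for every $t$. So $v^\sigma\ge v^\tau$.

For minimization, let $Z$ be the set of states from which some policy makes $T$ unreachable. This set depends only on the support. Since $\sigma$ is optimal at $x_0$, we have $Z=[n]\setminus(R\cup T)$. The policy $\tau$ leaves $R$ almost surely, because a closed class of $\tau$ inside $R$ would be contained in $Z$. Iterating $v^\sigma\le P^\tau v^\sigma$ until the exit from $R$ shows that $v^\sigma_i$ is at most the probability under $\tau$ of reaching $T$ before $Z$. So $v^\sigma\le v^\tau$.
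\end{proof}

A local optimality test as in (b) also underlies the NP upper bound of \cite{WJPK19,JKPW21}.

\section{NP-completeness with one parameter.}\label{sec:hard}
\subsection{Main results.}
\begin{theorem}\label{th:hard}
For every fixed $d\ge1$, each of the eight problems $\textsc{Reach}(\mathsf Q,\bowtie)$ is NP-complete. Hardness holds for pMDPs with one parameter $x$, at most two actions per state, and nonzero labels in $\{x,1-x,\frac12,1\}$, which are acyclic apart from two absorbing states and in which every run takes at most two transitions labeled $x$ or $1-x$.
\end{theorem}

In a partially observable MDP, a memoryless randomized policy must use the same distribution over actions in all states that share an observation. If no two states share an observation, the optimal such policy is found in polynomial time. One shared observation changes this.

\begin{corollary}\label{cor:pomdp}
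Consider partially observable MDPs with at most two actions per state, in which two states share an observation and every other state has its own. It is NP-complete to decide whether some memoryless randomized policy reaches the target with probability at least a given rational number.
\end{corollary}

\subsection{A decoder for the digits of the parameter.}
A \emph{circuit} is a rooted acyclic MDP with four \emph{leaves}, labeled
\[
x^2,\qquad(1-x)^2,\qquad0,\qquad1,
\]
and inner states of two kinds. The state $\avg(A,B)$ moves to $A$ or to $B$ with probability $\frac12$ each. The state $\choice(A,B)$ has two actions, leading to $A$ and to $B$. The \emph{value} of a state under a policy is the expected label of the leaf reached, which is a polynomial in $x$. For a circuit $C$ and any real $x$, we write $C(x)$ for the minimum over policies of the value of the root.

A dyadic number $\theta=\sum_{i=1}^rb_i2^{-i}$, with $b_i\in\{0,1\}$, is the value of $\avg(b_1,\avg(b_2,\dots,\avg(b_r,0)\cdots))$. We denote this circuit by $[\theta]$.

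Fix $k\ge1$ and put $h_j=2^{-j-1}$. For $\sigma\in\{-1,1\}^k$, define affine functions of $x$ by
\begin{equation}\label{eq:tent}
u_0=x-\tfrac12,\qquad u_j=\sigma_ju_{j-1}-h_j\quad(1\le j\le k).
\end{equation}
These are the branches of the iterated tent maps $u\mapsto|u|-h_j$. We want a circuit with policies $\sigma$ in which the comparison for the $j$th decision is a positive multiple of $\sigma_ju_{j-1}$.

With $\pi_j=\sigma_1\cdots\sigma_j$ and $\pi_0=1$, we have $\pi_ju_j=\pi_{j-1}u_{j-1}-\pi_jh_j$. Therefore
\begin{equation}\label{eq:center}
u_k=\pi_k\,(x-c_\sigma),\qquad\text{where}\quad c_\sigma=\tfrac12+\sum_{j=1}^k\pi_jh_j .
\end{equation}
We call $c_\sigma$ the \emph{center} of $\sigma$. The map $\sigma\mapsto c_\sigma$ is a bijection onto the odd multiples of $2^{-k-1}$ in $(0,1)$. In particular, consecutive centers are $2^{-k}$ apart.

\begin{definition}[Decoder]
Let $X_0^+$ be the leaf $(1-x)^2$ and $X_0^-$ the leaf $x^2$. For $1\le j\le k$, define
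\begin{align*}
Y_j&=\choice(X_{j-1}^+,X_{j-1}^-), & X_j^+&=\avg(Y_j,[2\cdot8^{-j}]),\\
Z_j&=\avg(X_{j-1}^+,X_{j-1}^-), & X_j^-&=\avg(Z_j,0).
\end{align*}
The root is $Z_{k+1}=\avg(X_k^+,X_k^-)$. The policy $\sigma\in\{-1,1\}^k$ moves from $Y_j$ to $X_{j-1}^{\sigma_j}$.
\end{definition}

The decoder has $O(k^2)$ states.

\begin{lemma}\label{lem:decoder}
There is a dyadic number $\kappa\in(0,\frac14)$, with $O(k)$ bits and depending only on $k$, such that the following hold for every policy $\sigma$.
\begin{enumerate}
\item[(a)] The value of the root is $\kappa+2^{-k}(x-c_\sigma)^2$.
\item[(b)] The value of $X_{j-1}^{-\sigma_j}$ minus that of $X_{j-1}^{\sigma_j}$ is $8\cdot4^{-j}\sigma_ju_{j-1}$. At $x=c_\sigma$ it is positive for all $1\le j\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We identify states with their values under $\sigma$. Let $\kappa_0=0$ and $\kappa_j=\kappa_{j-1}/2+8^{-j}$. We claim that
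\begin{equation}\label{eq:inv}
X_j^\pm=2^{-j}(u_j\mp h_j)^2+\kappa_j\qquad(0\le j\le k).
\end{equation}
For $j=0$ this holds because $u_0-h_0=x-1$ and $u_0+h_0=x$. Assume it for $j-1$. By \eqref{eq:tent} and $h_{j-1}=2h_j=2^{-j}$,
\begin{align*}
Y_j&=2^{1-j}(\sigma_ju_{j-1}-h_{j-1})^2+\kappa_{j-1}=2^{1-j}(u_j-h_j)^2+\kappa_{j-1},\\
Z_j&=2^{1-j}(u_{j-1}^2+h_{j-1}^2)+\kappa_{j-1}=2^{1-j}(u_j+h_j)^2+\kappa_{j-1}+2\cdot8^{-j}.
\end{align*}
Averaging $Y_j$ with $2\cdot8^{-j}$, and $Z_j$ with $0$, gives \eqref{eq:inv} for $j$.

(a) By \eqref{eq:inv}, the root has value $2^{-k}(u_k^2+h_k^2)+\kappa_k$. Use \eqref{eq:center} and take $\kappa=\kappa_k+8^{-k}/4$. Since $\kappa_j\le\frac18$ for all $j$, we have $\kappa<\frac14$.

(b) By \eqref{eq:inv}, the difference equals $2^{1-j}\cdot4h_{j-1}\sigma_ju_{j-1}$, as stated. At $x=c_\sigma$ we have $u_k=0$. Whenever $|u_j|<h_j$, the number $\sigma_ju_{j-1}=u_j+h_j$ lies in $(0,h_{j-1})$, and so $|u_{j-1}|<h_{j-1}$. Backward induction completes the proof.
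\end{proof}

\subsection{Proof of Theorem~\ref{th:hard}.}
Let $\varphi=\varphi_1\wedge\dots\wedge\varphi_m$ be a 3-CNF formula in $k$ variables. We may assume that no clause is empty or contains complementary literals. By repeating clauses, we may also assume that $m$ is a power of two. We identify truth assignments with vectors $\sigma\in\{-1,1\}^k$.

For a partial assignment $\omega$, let $D_\omega$ be a copy of the decoder in which the action at $Y_j$ is fixed to $\omega_j$ whenever $\omega_j$ is defined. Formally, both successors of $Y_j$ are set to $X_{j-1}^{\omega_j}$. Lemma~\ref{lem:decoder}(a) gives
\begin{equation}\label{eq:dist}
D_\omega(x)=\kappa+2^{-k}\dist\bigl(x,\{c_\sigma:\sigma\text{ extends }\omega\}\bigr)^2 .
\end{equation}
Different copies share only their leaves, so their policies can be chosen independently.

\begin{proposition}\label{prop:AB}
One can construct in polynomial time two circuits $A$ and $B$ such that, with $g=8^{-k}/(16m)$:
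\begin{enumerate}
\item[(a)] if $\sigma$ satisfies $\varphi$, then $A(c_\sigma)\le\frac12-g$ and $B(c_\sigma)\ge\frac12+g$;
\item[(b)] if $\varphi$ is unsatisfiable, then $A(x)\ge\frac12+g$ for all $x\in\R$, and $B(x)\le\frac12-g$ for all $x\in[0,1]$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Construction of $A$.} A binary tree of $\avg$ states selects a clause $\varphi_i$ uniformly. Then $\choice$ states select one of its literals, and the run enters a copy of $D_\omega$, where $\omega$ sets this literal to true. Call this circuit $A'$, and let $S_i$ be the set of centers of the assignments satisfying $\varphi_i$. By \eqref{eq:dist},
\[
A'(x)=\kappa+\frac{2^{-k}}m\sum_{i=1}^m\dist(x,S_i)^2 .
\]
If $\sigma$ satisfies $\varphi$, then $A'(c_\sigma)=\kappa$. Suppose now that $\varphi$ is unsatisfiable. Given $x\in\R$, let $c_\sigma$ be a center nearest to $x$. Every other center is at distance at least $2^{-k-1}$ from $x$, and $c_\sigma\notin S_i$ for some $i$. Hence $A'(x)\ge\kappa+8^{-k}/(4m)$.

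Let $\theta_A=\kappa+8^{-k}/(8m)$ and $A=\avg(A',[1-\theta_A])$. Then $A(x)=\frac12+\frac12(A'(x)-\theta_A)$, which gives both claims about $A$.

\emph{Construction of $B$.} A tree of $\choice$ states selects a clause, and the run enters a copy of $D_\omega$, where $\omega$ sets all the literals of this clause to false. Call this circuit $B'$, and let $U$ be the set of centers of the assignments that falsify $\varphi$. By \eqref{eq:dist},
\[
B'(x)=\kappa+2^{-k}\dist(x,U)^2 .
\]
If $\sigma$ satisfies $\varphi$, then $\dist(c_\sigma,U)\ge2^{-k}$, so $B'(c_\sigma)\ge\kappa+8^{-k}$. If $\varphi$ is unsatisfiable, then $U$ contains all the centers, so $B'(x)\le\kappa+8^{-k}/4$ on $[0,1]$.

Let $\theta_B=\kappa+8^{-k}/2$ and $B=\avg(B',[1-\theta_B])$. The two claims about $B$ follow in the same way, since $8^{-k}/8\ge g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Membership in NP for fixed $d$ is proved in \cite{JKPW21}. For hardness, we turn a circuit into a pMDP. The leaf $1$ becomes the target and the leaf $0$ becomes an absorbing trap. At the leaf $x^2$, a coin with probability $x$ of heads is tossed twice, and the run moves to the target on two heads and to the trap otherwise. The leaf $(1-x)^2$ is treated in the same way, with two tails. This pMDP has the announced form, its set $X$ is $[0,1]$ or $(0,1)$, and $V^{\min}(x)$ is the minimal value of the circuit.

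The centers lie in $(0,1)$. By Proposition~\ref{prop:AB}, the circuit $A$ therefore reduces 3-SAT to $\textsc{Reach}(\exists,<)$ and to $\textsc{Reach}(\exists,\le)$. The circuit $B$ reduces it to $\textsc{Reach}(\forall,>)$ and to $\textsc{Reach}(\forall,\ge)$. Every run ends in the target or in the trap. Exchanging these two states replaces $v_s^\sigma$ by $1-v_s^\sigma$, which gives the other four problems. Unused parameters can be added to reach any $d\ge1$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:pomdp}.}
\begin{proof}
The distribution used at the shared observation is a single parameter $x\in[0,1]$, and for fixed $x$ what remains is an MDP. The problem is thus an instance of $\textsc{Reach}(\exists,\ge)$, after the threshold is moved to $\frac12$ by an initial random step. So it is in NP.

For hardness, take two states $p_1,p_2$ with a shared observation and with actions \emph{heads} and \emph{tails}. At $p_1$, heads leads to the target and tails to the trap. At $p_2$, heads leads to $p_1$ and tails to the target. If heads is played with probability $x$, their values are $x$ and $x^2-x+1$. In the circuit $A$, replace the leaves $x^2,(1-x)^2,0,1$ by
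\[
\avg(p_1,p_2),\qquad\avg(p_2,[\tfrac14]),\qquad[\tfrac12],\qquad[\tfrac58],
\]
where the new constants end in the target and the trap. These four states have values $(z+4)/8$ for $z=(2x)^2,(1-2x)^2,0,1$, respectively. The minimal probability of reaching the target is therefore $(A(2x)+4)/8$. By Proposition~\ref{prop:AB}, it is at most $9/16$ for some $x\in[0,1]$ exactly when $\varphi$ is satisfiable. Exchange the target and the trap, and use the threshold $7/16$.
\end{proof}

\section{An approximation scheme.}\label{sec:approx}
\subsection{Main result.}
The gap $g$ in Proposition~\ref{prop:AB} has polynomially many bits. Unless $\mathrm P=\mathrm{NP}$, no algorithm can therefore approximate $\inf_XV^{\min}$ within $\epsilon$ in time polynomial in the input size and $\log(1/\epsilon)$. We now show that a polynomial dependence on $1/\epsilon$ is possible.

\begin{theorem}\label{th:fptas}
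Let a pMDP satisfy Assumption~\ref{ass}, let $V\in\{V^{\min},V^{\max}\}$, and let $\epsilon=1/N$ with $N\in\N$. In time polynomial in the input size and $N$, one can compute a list of pairs $(y,w)$, with $y\in X$ algebraic and $w\in\Q$, such that:
\begin{enumerate}
\item[(a)] $|V(y)-w|\le\epsilon/2$ for every listed pair;
\item[(b)] every $x\in X$ satisfies $|V(x)-w|\le\epsilon$ for some listed pair.
\end{enumerate}
In particular, if $X$ is nonempty, the largest and smallest listed $w$ are within $\epsilon$ of $\sup_XV$ and $\inf_XV$.
\end{theorem}

A uniform grid on $X$ does not suffice. On instances with cycles, $V$ may vary sharply, or jump, where some label tends to zero. Lemma~\ref{lem:stable} suggests a geometric grid on the labels instead, but such a grid has to stop somewhere. We need an analogue of the bound on the Blackwell threshold, and the reduced family provides it.

\subsection{A cutoff for small probabilities.}
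\begin{proposition}\label{prop:cutoff}
There is an integer $b$, given by a polynomial in the input size and $\lceil\log_2N\rceil$ that depends only on $d$, with the following property. For every $x_0\in X$ there is $y\in X$ such that $|V(y)-V(x_0)|\le\epsilon/2$ and every label that is positive at $y$ is at least $2^{-b}$.
\end{proposition}
\begin{proof}
Let $E$ be the support of $x_0$, and let $\sigma$ be optimal at $x_0$. Choose an integer $0\le r<2N$ with $r\le2NV(x_0)\le r+1$. Consider the following system in $(y,z)\in\R^{d+1}$, where $F$, $F_s$ and $\Delta_{\sigma,a}$ are those of $\sigma$ and $E$:
\begin{gather*}
\textstyle\sum_jP_{aj}(y)=1\ \text{ for all }a,\qquad P_{aj}(y)=0\ \text{ for }(a,j)\notin E,\qquad 0<z\le P_{aj}(y)\ \text{ for }(a,j)\in E,\\
\pm\Delta_{\sigma,a}(y)\ge0\ \text{ for all }a\text{ with }i(a)\notin T,\qquad rF(y)\le2NF_s(y)\le(r+1)F(y).
\end{gather*}
The sign $\pm$ is $+$ for $V^{\min}$ and $-$ for $V^{\max}$.

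The system has a solution with $y=x_0$. In any solution, $y$ is well-defined with support $E$, so $y\in X$. By Proposition~\ref{prop:reduced}(b), $\sigma$ is optimal at $y$. Hence $V(y)=F_s(y)/F(y)$, and this number is within $\epsilon/2$ of $V(x_0)$.

By Proposition~\ref{prop:reduced}(a), and since $d$ is fixed, the dense encoding of the system has length polynomial in the input size and $\log N$, uniformly in $\sigma$, $E$ and $r$. On this system, the algorithm of Theorem~\ref{th:sample} outputs a point with the same sign vector as the solution above, and thus a solution. Its coordinate $z>0$ is a root of a nonzero integer polynomial whose bit length is at most the running time of the algorithm. Lemma~\ref{lem:cauchy} gives $z\ge2^{-b}$ with $b$ as stated.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fptas}.}
\begin{proof}
Let $\lambda=1+1/(8nN)$ and $J=8nNb$. Then $\lambda^{-J}\le2^{-b}$ and $\lambda^{2n}\le e^{\epsilon/4}\le1+\epsilon/2$. Apply Theorem~\ref{th:sample} to the polynomials
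\[
P_{aj},\qquad\sum_jP_{aj}-1,\qquad P_{aj}-\lambda^{-t}\quad(0\le t\le J).
\]
Their total encoding length is polynomial in the input size and $N$. Keep each sample point $y$ that belongs to $X$ and at which all positive labels are at least $\lambda^{-J}$. Both conditions can be read from the sign vector.

For a retained point $y$, round each positive label down to the nearest number $\lambda^{-t}$, and then normalize the probabilities of each action. This gives a rational MDP that depends only on the sign vector. Compute its minimal or maximal reachability probability $w$, and list $(y,w)$.

Let $y'$ be any point with the same sign vector as $y$. Rounding divides each positive label at $y'$ by a factor in $[1,\lambda]$, and normalization multiplies it by a factor in $[1,\lambda]$. Lemma~\ref{lem:stable} therefore gives
\begin{equation}\label{eq:cell}
|V(y')-w|\le\lambda^{2n}-1\le\epsilon/2 .
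\end{equation}
Taking $y'=y$ proves (a). For (b), let $y'$ be the point that Proposition~\ref{prop:cutoff} associates with $x$. The sample point with the sign vector of $y'$ is retained. So \eqref{eq:cell} applies, and $|V(x)-w|\le\epsilon$.
\end{proof}

\section{The discount factor as a parameter.}\label{sec:discount}
\subsection{Main results.}
We now consider an ordinary MDP with rational transition probabilities and a rational cost $r_a$ for each action. For a discount factor $\alpha\in(0,1)$, the value of $\sigma$ is $v^\sigma(\alpha)=(I-\alpha P^\sigma)^{-1}r^\sigma$, and $v^*(\alpha)$ is the componentwise minimum over policies. A policy is optimal at $\alpha$ if $v^\sigma(\alpha)=v^*(\alpha)$. An action is optimal at $\alpha$ if some optimal policy uses it.

\begin{theorem}\label{th:discount}
Deciding whether a given action is optimal for some $\alpha\in(0,1)$ is NP-complete. Deciding whether it is optimal for all $\alpha\in(0,1)$ is coNP-complete. Both statements hold for MDPs with at most two actions per state, costs in $\{-1,0,1\}$, and probabilities in $\{0,\frac12,1\}$.
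\end{theorem}

\begin{definition}[Switch points]
A discount factor is a \emph{switch point} if no single policy is optimal on a neighborhood of it.
\end{definition}

Value functions are rational in $\alpha$. Hence two policies that are optimal on a common open interval have the same value function, and one policy is optimal throughout any interval without switch points.

\begin{theorem}\label{th:count}
For $n\ge9$, the largest number of switch points of an MDP with $n$ states and at most two actions per state lies between $2^{n-8}-1$ and $n^22^n$.
\end{theorem}

\subsection{The reduced family for the discount factor.}
Write $P_a$ for the row of transition probabilities of $a$, and $e_i$ for the $i$th unit row vector. The comparison polynomials are now
\[
\Delta_{\sigma,a}(\alpha)=\det\begin{pmatrix}I-\alpha P^\sigma&r^\sigma\\ e_{i(a)}-\alpha P_a&r_a\end{pmatrix}
=\det(I-\alpha P^\sigma)\,\bigl(r_a+\alpha P_av^\sigma(\alpha)-v^\sigma_{i(a)}(\alpha)\bigr).
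\]
Up to a change of variable and a positive factor, this is the family of \cite{AGGK26}. The following weaker form of their bounds is enough here.

\begin{lemma}\label{lem:discfam}
\begin{enumerate}
\item[(a)] The policy $\sigma$ is optimal at $\alpha$ if and only if $\Delta_{\sigma,a}(\alpha)\ge0$ for all $a$. In that case, $a$ is optimal at $\alpha$ if and only if $\Delta_{\sigma,a}(\alpha)=0$.
\item[(b)] Each $\Delta_{\sigma,a}$ has degree at most $n$ and vanishes at $1$. If the costs are integers of absolute value at most $W$ and the probabilities have common denominator $M$, then $M^n\Delta_{\sigma,a}$ is an integer polynomial of height at most $(n+1)W(2M)^n$.
\item[(c)] Every switch point is a root of a nonzero $\Delta_{\sigma,a}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) restates the Bellman equations, since $\det(I-\alpha P^\sigma)>0$ on $(0,1)$.

For (b), only the first $n$ columns depend on $\alpha$, and they sum to zero at $\alpha=1$. After these columns are multiplied by $M$, the absolute values of their coefficients sum to at most $2M$ in each row. Expanding along the last column gives the height bound.

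For (c), let $\alpha_0$ be a root of no nonzero member of the family. All members then have constant sign near $\alpha_0$. By (a), a policy that is optimal at $\alpha_0$ stays optimal nearby.
\end{proof}

\subsection{Proof of Theorem~\ref{th:discount}.}
\begin{proof}
To certify that $a$ is optimal for some $\alpha$, guess a policy $\sigma$. Then check that some $\alpha\in(0,1)$ satisfies $\Delta_{\sigma,a'}(\alpha)\ge0$ for all actions $a'$, and $\Delta_{\sigma,a}(\alpha)=0$. This takes polynomial time by Lemma~\ref{lem:discfam} and Theorem~\ref{th:sample}. Replacing the last condition by $\Delta_{\sigma,a}(\alpha)>0$ certifies that $a$ fails to be optimal for some $\alpha$. This proves both membership claims.

For hardness, take the circuit $\choice(A,[\frac12])$, with $A$ from Proposition~\ref{prop:AB}. Let $a$ and $a'$ be the actions of the root that lead to $A$ and to $[\frac12]$. Define the level of a state as the length of a longest path from it to a leaf. Subdivide the transitions so that each one lowers the level by exactly one. The size remains polynomial. All these actions have cost zero.

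Replace each leaf by a chain of three states that ends in an absorbing state of cost zero, with the following costs.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Leaf & $x^2$ & $(1-x)^2$ & $0$ & $1$\\
\midrule
Costs & $(0,1,0)$ & $(1,-1,0)$ & $(0,1,-1)$ & $(1,1,-1)$\\
Discounted value & $\alpha$ & $1-\alpha$ & $\alpha-\alpha^2$ & $1+\alpha-\alpha^2$\\
\bottomrule
\end{tabular}
\end{center}
In each case the discounted value is the label at $x=\alpha$ plus the same term $\alpha-\alpha^2$. If the root has level $L$, playing $a$ and continuing optimally costs $\alpha^L(A(\alpha)+\alpha-\alpha^2)$, whereas playing $a'$ costs $\alpha^L(\frac12+\alpha-\alpha^2)$.

If $\varphi$ is satisfiable, then $a$ is strictly better than $a'$ at some center. Otherwise $a'$ is strictly better for every $\alpha$. So $a$ is optimal for some $\alpha$ exactly when $\varphi$ is satisfiable, and $a'$ is optimal for all $\alpha$ exactly when it is not.
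\end{proof}

\subsection{Proof of Theorem~\ref{th:count}.}
\begin{proof}
\emph{Upper bound.} There are at most $n2^n$ pairs $(\sigma,a)$ such that $\sigma$ does not use $a$, and the other pairs give the zero polynomial. By Lemma~\ref{lem:discfam}, each pair contributes at most $n-1$ switch points.

\emph{Lower bound.} Take the decoder with $k=n-8$ and remove its $\avg$ states. Each action at $Y_j$ now moves in one step, at cost zero, according to the distribution of the next $\choice$ state or leaf that the decoder would visit.

Fix a rational $\delta\in(0,1)$ and substitute $x=(1-\alpha)/\delta$. The labels $x^2$ and $(1-x)^2$ become quadratic polynomials in $\alpha$. Replace each of these two leaves by a chain of three states whose costs are the coefficients of this polynomial. The leaf $0$ becomes an absorbing state of cost zero, in which both chains end. The leaf $1$ moves to this state at cost $1$. The resulting MDP has $k+8$ states, and the discounted value of each former leaf equals its label.

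Fix $\sigma$ and take $\alpha=1-\delta c_\sigma$, so that $x=c_\sigma$. A run reaches a former leaf within $k$ steps. As $\delta\to0$, the discounted values under $\sigma$ therefore converge to the values in the decoder. By Lemma~\ref{lem:decoder}(b), for small $\delta$ we have $\Delta_{\sigma,a}(\alpha)>0$ for every action $a$ not used by $\sigma$. Thus $\sigma$ is the only optimal policy near $\alpha$.

There are finitely many policies, so one $\delta$ works for all of them. We obtain $2^k$ discount factors with distinct unique optimal policies, and a switch point lies between any two consecutive ones.
\end{proof}

\subsection{The case of deterministic instances.}
The random transitions in the last two theorems play an essential role, as the next result shows. It is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:det}
For any MDP, the switch points and an optimal policy on each interval between them can be computed in time polynomial in the input size and the number of switch points. A deterministic MDP has $n^{O(\log n)}$ switch points. In particular, for deterministic MDPs the two problems of Theorem~\ref{th:discount} can be solved in quasi-polynomial time.
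\end{proposition}

\section{Discussion.}\label{sec:discussion}
\paragraph{Comparison with prior work on parameter synthesis.}
Table~\ref{tab} summarizes the complexity of the problem. Earlier hardness results for pMDPs \cite{WJPK19,JKPW21} and for memoryless policies under partial observation \cite{VLB12} use an unbounded number of continuous degrees of freedom. The correspondence between these two models is from \cite{JJW18}. Corollary~\ref{cor:pomdp} needs only one degree of freedom that couples different states.

Forest formulas have been used before to prove continuity under relative perturbations \cite{Sol03,Cha12}. The additional step in Theorem~\ref{th:fptas} is the cutoff of Proposition~\ref{prop:cutoff}. Its proof follows the pattern of \cite{AGGK26}: adjacent comparisons, bounds on degree and height, and Cauchy's bound.

\begin{table}[htp]
\centering
\caption{Complexity of parameter synthesis for reachability.}\label{tab}
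\begin{tabular}{lll}
\toprule
Setting & Prior work & This paper\\
\midrule
MDPs, $d$ unbounded & ETR-complete \cite{JKPW21} & \\
Markov chains, $d$ fixed & in P \cite{BHH20} & \\
MDPs, $d\ge1$ fixed & in NP \cite{WJPK19,JKPW21} & NP-complete (Th.~\ref{th:hard})\\
MDPs, $d$ fixed, additive error $\epsilon$ & & $\mathrm{poly}(\text{size},1/\epsilon)$ (Th.~\ref{th:fptas})\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Origins of the decoder.}
The wiring of the states $Y_j$ and $Z_j$ is close to that of the hard instances for policy iteration of Melekopoglou and Condon \cite{MC94}. The identity behind Lemma~\ref{lem:decoder} is a form of the expansion of $x^2$ in iterated tent maps used by Yarotsky \cite{Yar17}. Exponentially many breakpoints in parametric linear programming go back to Murty \cite{Mur80}, and Matsui \cite{Mat96} obtained NP-hardness from a single quadratic term.

Storing a truth assignment in the digits of one real number has been used for one-clock priced timed games \cite{FIS20}, and by Sugishita and Carvalho \cite{SC25} for bilevel linear programs with one upper-level variable. The latter is the closest hardness result that we know. Those reductions have two players or arbitrary linear constraints at their disposal, whereas a circuit can only average and minimize. Lemma~\ref{lem:decoder} gets around this restriction. Every policy of the decoder has a translate of the same parabola as its value, so deleting actions produces exact squared distances.

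\paragraph{Comparison with prior work on the discount factor.}
The partition into optimality intervals is studied in \cite{Sma66,HDK85,FH26}, and \cite{AGGK26} bounds the position of its last endpoint. We are not aware of an earlier exponential lower bound on the number of intervals. By Lemma~\ref{lem:discfam}, one can test in polynomial time whether a given \emph{policy} is optimal for some discount factor. Theorem~\ref{th:discount} shows that the same question about one \emph{action} is hard.

\paragraph{Future work.}
The exponent in Theorem~\ref{th:fptas} grows with $d$, and we have not tried to optimize it. The lower bound in Theorem~\ref{th:count} uses large costs, so the exact growth rate for bounded costs and denominators remains to be found. The same is true for more than two actions per state.

\section{Conclusion.}
Parameter synthesis for MDPs with a fixed number of parameters is NP-complete, and it admits a fully polynomial-time additive approximation scheme. Reduced families of comparison polynomials enter on the approximation side. Their small degrees and heights limit the precision that an approximation needs, and yet exponentially many policies can be read off a single parameter.

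\appendix
\section{Proof of Proposition~\ref{prop:det}.}\label{app}
\paragraph{Step 1: enumerating the switch points.}
Distinct roots of a nonzero integer polynomial of degree $q$ and height $h$ are at distance at least $2^{-\mathrm{poly}(q,\log h)}$; this is Mahler's bound \cite{Mah64} applied to the squarefree part. Apply it to $\alpha(1-\alpha)$ times the product of any two nonzero members of the reduced family, with denominators cleared. By Lemma~\ref{lem:discfam}(b), we obtain a rational $\eta>0$ of polynomial bit length such that the roots of all nonzero members, together with $0$ and $1$, are pairwise more than $\eta$ apart.

Let $\alpha_0$ be $0$ or the last switch point found. Choose a rational $\beta\in(\alpha_0,\alpha_0+\eta)$ of polynomial bit length, and compute by linear programming a policy $\sigma$ that is optimal at $\beta$. No nonzero member of the family vanishes on $(\alpha_0,\beta]$, so $\sigma$ is optimal on this interval.

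By Theorem~\ref{th:sample} and root isolation, we can find in polynomial time the first point $\alpha_1\in(\beta,1)$ immediately after which some $\Delta_{\sigma,a}$ is negative. If there is none, set $\alpha_1=1$. The policy $\sigma$ is optimal on $[\alpha_0,\alpha_1]\cap(0,1)$. If $\alpha_1<1$, it is the next switch point: a policy optimal around $\alpha_1$ would have the same value function as $\sigma$, which is not optimal just after $\alpha_1$. We then repeat from $\alpha_1$.

On each interval, Lemma~\ref{lem:discfam}(a) shows that the zeros of $\Delta_{\sigma,a}$ are the points at which $a$ is optimal. So both problems of Theorem~\ref{th:discount} take polynomial time per interval.

\paragraph{Step 2: counting in the deterministic case.}
We adapt Gusfield's halving argument for parametric shortest paths \cite{Gus80}. For $0\le\ell\le n$, let $f_\ell(i,j)$ be the least discounted cost of a walk with $\ell$ edges from $i$ to $j$, or $+\infty$ if there is none. The functions $f_0$ and $f_1$ do not depend on $\alpha$. For $\ell\ge2$ and $p=\lfloor\ell/2\rfloor$,
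\[
f_\ell(i,j)=\min_{u\in[n]}\bigl(f_p(i,u)+\alpha^pf_{\ell-p}(u,j)\bigr).
\]
Consider an interval on which all the finite $f_\ell(i,j)$ with $\ell\le\min(2^t,n)$ are polynomials of degree less than $n$, each being the cost of one walk. On this interval, each $f_\ell(i,j)$ with $2\le\ell\le\min(2^{t+1},n)$ is a minimum of at most $n$ such polynomials, and so has at most $n^3$ breakpoints. There are at most $n^3$ of these functions. By induction, $(0,1)$ can be cut into at most $(n^6+1)^{\lceil\log_2n\rceil}$ intervals on which all the finite $f_\ell(i,j)$ are polynomials.

A policy follows a path and then repeats a cycle. Hence
\[
v_i^*=\min_{u\in[n],\ 0\le p<n,\ 1\le q\le n}\Bigl(f_p(i,u)+\frac{\alpha^pf_q(u,u)}{1-\alpha^q}\Bigr).
\]
On each of our intervals, this is a minimum of at most $n^3$ rational functions, and two distinct ones agree at no more than $3n$ points. So at most $3n^8$ further cuts per interval make the vector $v^*$ rational on every piece. Some policy is optimal at infinitely many points of a given piece, and therefore on the whole piece. Every switch point is thus a cut point, and there are at most $(3n^8+1)(n^6+1)^{\lceil\log_2n\rceil}=n^{O(\log n)}$ of them. \qed

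\end{document}
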